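# Concatenation of Feller processes with arbitrary exits, dominating semigroups, and limit theorems on infinite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find a necessary and sufficient condition for a concatenation of Feller processes on a locally compact space to be a Feller process, with no assumption on their exits, and we give its resolvent and generator. Conversely, every Feller semigroup that dominates a given one is such a concatenation, for an essentially unique kernel. As an application, we characterize convergence of concatenated processes to Markov chains with countably many states and possibly unbounded intensities.

## 1. Introduction

### 1.1. Continuing a process past its lifetime

A particle that crosses a semi-permeable membrane ends its life in one compartment and begins a new life in another. Its motion is thus assembled from processes that are not honest. One would like to know whether the assembled process is a Feller process if its constituents are, and how its resolvent depends on theirs.

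A. Bobrowski [10, Theorem 5.4] answered these questions for finitely many processes on disjoint compact spaces. He assumes that each non-honest one has a *regular Feller boundary*: its generator has trivial kernel, and the function $1$ is a finite sum of continuous nontrivial excessive functions, called gates. If $\ell^{i,j}_\lambda$ is the exit law of the $j$th gate of the $i$th space, and $\mathfrak p_{i,j}$ is the distribution of the point to which this gate leads, then the equation

$$R^{\rm co}_\lambda f=R_\lambda f+\sum_{i,j}\Big(\int R^{\rm co}_\lambda f\,d\mathfrak p_{i,j}\Big)\ell^{i,j}_\lambda \tag{1.1}$$

determines a Feller resolvent. Here $R_\lambda$ is the resolvent of the disjoint union of the processes.

In (1.1), $R^{\rm co}_\lambda-R_\lambda$ has finite rank. This excludes membranes in dimension two and higher, where each boundary point is a gate, and it excludes infinite graphs. The theorem also leaves open which Feller processes arise by concatenation. We remove its assumptions and answer this last question.

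### 1.2. Earlier work

Pathwise concatenation goes back to Ikeda, Nagasawa and Watanabe [17] and Meyer [20]; see also Sharpe [23, §14] and Werner [25]. These constructions allow general restarting kernels and preserve the strong Markov property. They need not preserve the Feller property. Holl [16] identifies the generator of a concatenation under assumptions on the exit points and the kernels. Bobrowski and Pilipenko [12, §6.1] prove the Feller property for a process killed by means of its local time at a point and restarted from a fixed distribution.

On the analytic side, Bátkai, Jacob, Voigt and Wintermayr [5], and later Barbieri and Engel [4], obtain generation theorems for positive perturbations when a certain spectral radius is less than one. On a compact space this gives another proof that the return laws of our Section 4 lead to generators. On non-compact spaces the spectral radius may equal one (Section 6.2). The use of Lyapunov functions to test the Feller property is also an established idea; see Azencott [2] and Criens [13].

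In the converse direction, potential theory describes a smaller resolvent in terms of a larger one, by multiplicative functionals and subordination operators [8, Chapter III], [7, Chapter 5]. Identities of the form (1.2) and (5.4) below are familiar there. Song and Vondraček [24] recover one particular process from its subprocess by resurrection. We have not found in this literature a description of all Feller semigroups lying above a given one.

### 1.3. The main result and the main idea

Let $X$ be any Feller process on a locally compact space $S$, with resolvent $R_\lambda$ and lifetime $\tau$. It may, for instance, be the disjoint union of countably many processes. We use the last position $X_{\tau-}$ in place of a gate. For a sub-probability kernel $K$ on $S$, put

$$L_\lambda f(x)=\mathbb E_x\big[e^{-\lambda\tau}Kf(X_{\tau-})\big],\qquad R^K_\lambda=\sum_{m=0}^\infty L_\lambda^mR_\lambda . \tag{1.2}$$

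We prove the following.

* $R^K_\lambda$ is a Feller resolvent **if and only if**, for some $\lambda$, the operator $L_\lambda$ maps $C_0(S)$ into continuous functions and $R_\lambda g+L_\lambda w\le w$ for some strictly positive $g,w\in C_0(S)$ (Theorem 5.3).
* **Every** Feller resolvent that dominates $R_\lambda$ equals $R^K_\lambda$ for an essentially unique $K$ (Theorem 5.4).
* Finitely many **arbitrary** Feller processes on compact spaces can be concatenated by any continuous kernel, and by any kernel at all if their resolvents are strong Feller (Corollary 5.5).
* Every Feller process on a countable disjoint union of compact spaces is, in exactly one way, a concatenation of Feller processes on these spaces that changes the space at each restart (Corollary 5.6).

The theorem of [10] is the special case in which $S$ is compact and $L_\lambda$ is built from finitely many regular gates.

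Two arguments carry the proofs. A form of Dini's theorem makes the series in (1.2) converge uniformly without any bound on the spectral radius. For the converse, Yosida approximations recover $L_\lambda$ from the two resolvents, and the Lévy system of an auxiliary process turns $L_\lambda$ into a kernel $K$.

### 1.4. Structure of the paper

Section 2 lists the known facts we use. Section 3 studies the exit laws defined by the last position, and Section 4 shows that no others are needed. Section 5 contains the main theorem and its converse, and Section 6 gives examples. Section 7 is devoted to a limit theorem.

### 1.5. An averaging principle

Fast diffusions on a finite graph with weakly permeable vertices converge to a Markov chain [9, 3, 15]; see [11] for domains in $\mathbb R^d$. Theorem 9.2 of [10] extends this to finitely many *asymptotically splittable* processes, each with finitely many gates. Our Theorem 7.2 allows countably many arbitrary processes, and its conditions are necessary as well as sufficient. In particular, the averaging principle holds on each connected, locally finite graph with edges of unit length whose permeability coefficients grow at most linearly.

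A related necessary and sufficient resolvent condition is due to Landim, Marcondes and Seo [19]. It concerns Markov chains with finitely many wells and convergence in law of the index of the occupied well. We treat uniform convergence of the entire semigroups.

## 2. Preliminaries

Throughout, $S$ is locally compact, separable and metrizable. Its one-point compactification $S_\partial=S\cup\{\partial\}$ carries a metric $d$; if $S$ is compact, $\partial$ is isolated. Functions on $S$ are extended by $0$ at $\partial$, and $C_0(S)$ is the space of continuous functions vanishing at infinity.

*Measurable* means universally measurable. A *kernel* is a family $K(y,\cdot)$, $y\in S$, of sub-probability measures on $S$ that depends measurably on $y$, and $Kf(y)=\int f(z)K(y,dz)$. Positive bounded operators in $C_0(S)$ are extended to bounded measurable functions by the Riesz theorem.

A *Feller semigroup* is a strongly continuous semigroup of positive contractions in $C_0(S)$. The resolvents of such semigroups are exactly the families of positive operators $R_\lambda$, $\lambda>0$, in $C_0(S)$ for which

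$$(\lambda-\mu)R_\lambda R_\mu=R_\mu-R_\lambda,\qquad \lambda R_\lambda1\le1,\qquad \lim_{\lambda\to\infty}\lambda R_\lambda f=f,\quad f\in C_0(S).$$

It suffices to check the last relation pointwise. Indeed, it then holds weakly, so the common range of the $R_\lambda$ is dense, and on this range the Hilbert equation gives convergence in norm.

The resolvent is *honest* if $\lambda R_\lambda1=1$. It is *strong Feller* if each $R_\lambda$ maps bounded Borel functions to continuous ones. A resolvent $\widetilde R_\lambda$ *dominates* $R_\lambda$ if all the operators $\widetilde R_\lambda-R_\lambda$ are positive. By Euler's formula this is equivalent to domination of the semigroups.

We use four known facts.

**Fact 1** [18, Theorems 19.15 and 19.17]. A Feller semigroup is the transition semigroup of a càdlàg strong Markov process $(X,\mathbb P_x)$ on $S_\partial$ with the following property: if $X_{t-}=\partial$ or $X_t=\partial$, then $X_s=\partial$ for all $s\ge t$.

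The lifetime $\tau=\inf\{t:X_t=\partial\}$ is positive $\mathbb P_x$-a.s. for $x\in S$. In particular, $R_\lambda g$ is strictly positive if $g$ is.

**Fact 2** ([18, Theorem 19.25] combined with Skorokhod's representation). Let $x_n\to x$ in $S_\partial$. On one probability space there are processes $X^n$ and $X^\infty$, with laws $\mathbb P_{x_n}$ and $\mathbb P_x$, such that almost surely the following holds. For some increasing homeomorphisms $\theta_n$ of $[0,\infty)$, we have $\theta_n(t)\to t$ and $X^n_{\theta_n(t)}\to X^\infty_t$ uniformly on bounded intervals.

**Fact 3** (Lévy system; [6], [23, §73]). There are finite measures $U(x,\cdot)$ on $S$, and possibly infinite measures $N(y,\cdot)$ on $S_\partial$ depending measurably on $y\in S$, such that

$$\mathbb E_x\sum_{t>0:\,X_{t-}\in S}e^{-t}\Phi(X_{t-},X_t)=\int_SU(x,dy)\int_{S_\partial}\Phi(y,z)\,N(y,dz),\qquad x\in S,$$

for each Borel $\Phi\ge0$ that vanishes on the diagonal. Note that $N$ does not depend on $x$.

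**Fact 4** (Trotter–Kato; [14, Theorem 1.6.1]). Let $G_n$ generate contraction semigroups in a Banach space, and let $G$ generate a contraction semigroup in a closed subspace $E_0$. If, for some $\lambda>0$, $(\lambda-G_n)^{-1}f\to(\lambda-G)^{-1}f$ for all $f\in E_0$, then $e^{tG_n}f\to e^{tG}f$ for all $f\in E_0$, uniformly for bounded $t$.

## 3. Exit laws and the last position

Let $A$ be a Feller generator with resolvent $R_\lambda$ and process $X$. For bounded measurable $g$, define

$$H_\lambda g(x)=\mathbb E_x\big[e^{-\lambda\tau}g(X_{\tau-});\ \tau<\infty\big],\qquad \mathcal L_\lambda(x)=1-\lambda R_\lambda1(x)=\mathbb E_xe^{-\lambda\tau}.$$

Exploding paths, that is, those with $X_{\tau-}=\partial$, contribute to $\mathcal L_\lambda$ but not to $H_\lambda$. Thus $H_\lambda1\le\mathcal L_\lambda<1$, and $\mathcal L_\lambda\to0$ pointwise as $\lambda\to\infty$. We call a measurable set $\Gamma\subset S$ *negligible* if $\mathbb P_x(\tau<\infty,\,X_{\tau-}\in\Gamma)=0$ for all $x$.

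**Proposition 3.1.** *We have*

$$(\lambda-\mu)R_\lambda H_\mu=H_\mu-H_\lambda,\qquad(\lambda-\mu)R_\lambda\mathcal L_\mu=\mathcal L_\mu-\mathcal L_\lambda,\qquad\lambda,\mu>0. \tag{3.1}$$

*If $H_\lambda g=0$ for one $\lambda$, then $g=0$ outside a negligible set.*

*Proof.* Let $Z=g(X_{\tau-})1_{\{\tau<\infty\}}$. By the Markov property,

$$(\lambda-\mu)R_\lambda H_\mu g(x)=(\lambda-\mu)\,\mathbb E_x\Big[Z\int_0^\tau e^{-\lambda t}e^{-\mu(\tau-t)}dt\Big]=\mathbb E_x\big[Z(e^{-\mu\tau}-e^{-\lambda\tau})\big].$$

The same calculation with $Z=1_{\{\tau<\infty\}}$ gives the second identity.

If $H_\lambda g=0$ for one $\lambda$, then by (3.1) this holds for all $\lambda$. Uniqueness of Laplace transforms gives $\mathbb E_y[Z;\tau\le s]=0$ for all $y\in S$ and $s>0$. Hence, for $h\in C_0(S)$, the Markov property yields

$$\sum_{k=0}^\infty\mathbb E_x\big[h(X_{ks})Z;\ ks<\tau\le(k+1)s\big]=0 .$$

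Letting $s\to0$, we obtain $\mathbb E_x[h(X_{\tau-})Z]=0$. So the signed measure $g(y)\,\mathbb P_x(\tau<\infty,X_{\tau-}\in dy)$ vanishes for each $x$. ∎

We say that $X$ has *locally bounded jumps* if for each compact $F\subset S$ there is a compact $F'\subset S$ such that, almost surely for every starting point, $X_{t-}\in F$ implies $X_t\in F'\cup\{\partial\}$. This always holds if $S$ is compact. It also holds if the paths are continuous on $[0,\tau)$.

**Proposition 3.2.**

(a) *If $X$ has locally bounded jumps, then $H_\lambda$ maps $C_0(S)$ into itself.*

(b) *If $S$ is compact and the resolvent is strong Feller, then $H_\lambda g$ is continuous for all bounded measurable $g$.*

*Proof.* (a) We may assume that $g$ has compact support $F$ and that $F'\supset F$. Choose $\psi\in C(S_\partial)$ that vanishes in a neighborhood of $F'$ and equals $1$ at $\partial$. Then

$$H_\lambda g(x)=\mathbb E_x\sum_{t>0}e^{-\lambda t}g(X_{t-})\psi(X_t),$$

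and almost surely only the term with $t=\tau$ can be non-zero. There is a $\delta>0$ such that $g(y)\psi(z)=0$ whenever $d(y,z)<2\delta$.

Let $x_n\to x$ in $S_\partial$, use Fact 2, and fix $T>0$. Consider the terms of the sum for $X^n$ at the times $\theta_n(t)$, $t\le T$. For large $n$ they vanish unless $t$ is one of the finitely many times at which $X^\infty$ jumps by at least $\delta$. At those times they converge to the corresponding terms for $X^\infty$. The rest of the sum is at most $\|g\|e^{-\lambda\theta_n(T)}$ in absolute value. Since $T$ is arbitrary, the sums converge almost surely, and boundedly. For $x=\partial$ the limit is zero, so $H_\lambda g\in C_0(S)$.

(b) Let $0\le g\le1$ be Borel. By (3.1), $H_\mu g=\sup_{\lambda>\mu}(\lambda-\mu)R_\lambda H_\mu g$, so $H_\mu g$ is lower semicontinuous. The same is true of $H_\mu(1-g)$. Their sum $\mathcal L_\mu$ is continuous, and hence both are continuous. For a measurable $g$ and a sequence $x_n\to x$, replace $g$ by a Borel function equal to it almost everywhere for $H_\mu(x,\cdot)$ and for all $H_\mu(x_n,\cdot)$. ∎

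The assumption in (a) cannot be dropped. On $S=\{0\}\cup\{1/n,\,-n:n\ge1\}$, let the process jump with intensity $1$ from $1/n$ to the absorbing point $-n$, and from $0$ to $\partial$. This is a Feller process with $H_\lambda g(1/n)=0$ and $H_\lambda g(0)=g(0)/(\lambda+1)$.

## 4. Return laws and their kernels

The next definition combines gates and restarting measures in one object, without reference to paths.

**Definition 4.1.** A *return law* for $A$ is a family $L_\lambda$, $\lambda>0$, of positive bounded operators in $C_0(S)$ such that

$$(\lambda-\mu)R_\lambda L_\mu=L_\mu-L_\lambda,\qquad L_\lambda1\le\mathcal L_\lambda,\qquad\lambda,\mu>0. \tag{4.1}$$

For example, the data of (1.1) define the return law

$$L_\lambda f=\sum_{i,j}\Big(\int f\,d\mathfrak p_{i,j}\Big)\ell_\lambda^{i,j}. \tag{4.2}$$

**Theorem 4.2.** *The return laws for $A$ are exactly the families $H_\lambda K$, where $K$ is a kernel such that $H_\lambda K$ maps $C_0(S)$ into itself for some $\lambda$. A return law determines $K(y,\cdot)$ for all $y$ outside a negligible set.*

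*Proof.* By (3.1), each such family maps $C_0(S)$ into itself for all $\lambda$ and satisfies (4.1). If $H_\lambda K=H_\lambda K'$, apply Proposition 3.1 to $Kf-K'f$, with $f$ in a countable dense subset of $C_0(S)$. This proves uniqueness.

Now let $L_\lambda$ be a return law. As in [10, §6.2.1], we adjoin absorbing points that record the exit, but we need a whole copy $S'$ of $S$ for this. Let $\widehat S$ be the disjoint union of $S$ and $S'$, write members of $C_0(\widehat S)$ as pairs, and put

$$\widehat R_\lambda(f,g)=(R_\lambda f+\lambda^{-1}L_\lambda g,\ \lambda^{-1}g).$$

These operators satisfy the Hilbert equation, because (4.1) gives

$$(\lambda-\mu)\big[\mu^{-1}R_\lambda L_\mu+(\lambda\mu)^{-1}L_\lambda\big]=\mu^{-1}L_\mu-\lambda^{-1}L_\lambda .$$

The inequality in (4.1) shows that $\lambda\widehat R_\lambda1\le1$, and that $L_\lambda g\to0$ pointwise as $\lambda\to\infty$. Hence $\widehat R_\lambda$ is a Feller resolvent. Let $\widehat X$ be its process, started at $x\in S$, and let $\sigma$ be its first exit time from $S$. The points of $S'$ are absorbing.

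Let $p:\widehat S_\partial\to S_\partial$ fix the points of $S$ and send all other points to $\partial$. This map is continuous, and $\widehat R_\lambda(f\circ p)=(R_\lambda f)\circ p$ for $f\in C_0(S)$. Thus $p(\widehat X)$ has the law of $X$, and its lifetime is $\sigma$. In particular, $\sigma$ is the only time at which $\widehat X$ can jump from $S$ to its complement. Fact 3 for $\widehat X$ now gives

$$H_1(x,dy)=n(y)\,U(x,dy)\ \text{ on }S,\qquad\text{where } n(y)=N(y,S'\cup\{\partial\}). \tag{4.3}$$

On the other hand, by the strong Markov property,

$$L_1g(x)=\widehat R_1(0,g)(x)=\mathbb E_x\big[e^{-\sigma}g(\widehat X_\sigma);\ \sigma<\infty,\ \widehat X_\sigma\in S'\big].$$

On the event appearing here, $\widehat X_{\sigma-}$ lies in the closed set $S\cup\{\partial\}$, and by Fact 1 it is not $\partial$. So Fact 3 applies again:

$$L_1g(x)=\int_SU(x,dy)\int_{S'}g(z)\,N(y,dz). \tag{4.4}$$

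Let $K(y,\Gamma)=N(y,\Gamma')/n(y)$ if $0<n(y)<\infty$, where $\Gamma'$ is the copy of $\Gamma$ in $S'$, and let $K(y,\cdot)=0$ otherwise. By (4.3), $n$ is finite $U(x,\cdot)$-almost everywhere on $S$. Hence (4.3) and (4.4) say that $L_1=H_1K$. Finally,

$$L_\lambda=\big(I+(1-\lambda)R_\lambda\big)L_1=\big(I+(1-\lambda)R_\lambda\big)H_1K=H_\lambda K .\qquad∎$$

## 5. Concatenation

### 5.1. Set-up

Let $A$ be a Feller generator in $C_0(S)$ and let $K$ be any kernel. The concatenated process follows $X$ up to time $\tau$, starts afresh from the distribution $K(X_{\tau-},\cdot)$, and repeats this. It is left undefined after an explosion of $X$, after a failed restart, and after the first accumulation point of restarts. Accordingly, on bounded measurable functions we define

$$L_\lambda=H_\lambda K,\qquad R^K_\lambda=\sum_{m=0}^\infty L_\lambda^mR_\lambda . \tag{5.1}$$

The $m$th term accounts for the life that follows the $m$th restart. For now, the series is understood pointwise.

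### 5.2. Two lemmas

**Lemma 5.1.** *For every kernel $K$ the following hold.*

(a) *We have*

$$1=\lambda R^K_\lambda1+\sum_{m=0}^\infty L_\lambda^m(\mathcal L_\lambda-L_\lambda1)+\lim_{m\to\infty}L_\lambda^m1 . \tag{5.2}$$

*In particular, the series (5.1) converges, $\lambda R^K_\lambda1\le1$, and $R^K_\lambda=R_\lambda+L_\lambda R^K_\lambda$.*

(b) *The operators $R^K_\lambda$ satisfy the Hilbert equation.*

(c) *For $f\in C_0(S)$, $\lim_{\lambda\to\infty}\lambda R^K_\lambda f=f$ pointwise.*

(d) *For $f\in C_0(S)$, $\lim_{m\to\infty}L_\lambda^mf=0$ pointwise.*

*Proof.* (a) Iterate the identity $1=\lambda R_\lambda1+(\mathcal L_\lambda-L_\lambda1)+L_\lambda1$, whose three summands are non-negative.

(b) Let $\mu<\lambda$ and $J=(\lambda-\mu)R_\lambda$, so that $\|J\|<1$. The Hilbert equation and (3.1) give $R_\mu=\sum_kJ^kR_\lambda$ and $L_\mu=\sum_kJ^kL_\lambda$. Hence $R^K_\mu=\sum_WWR_\lambda$, where $W$ runs once through all finite words in the letters $J$ and $L_\lambda$. All terms are positive operators, so we may group the words by the number of letters $J$. This yields

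$$R^K_\mu=\sum_{k=0}^\infty(\lambda-\mu)^k(R^K_\lambda)^{k+1}. \tag{5.3}$$

Therefore $R^K_\mu-R^K_\lambda=(\lambda-\mu)R^K_\lambda R^K_\mu=(\lambda-\mu)R^K_\mu R^K_\lambda$.

(c) By (a), $|\lambda R^K_\lambda f-\lambda R_\lambda f|\le\|f\|(\lambda R^K_\lambda1-\lambda R_\lambda1)\le\|f\|\mathcal L_\lambda$.

(d) By (a), $L_\lambda^mR_\lambda1\to0$ pointwise. The function $R_\lambda1$ is bounded away from zero on compact sets, since it dominates $R_\lambda g$ for a strictly positive $g\in C_0(S)$ with $g\le1$. So for each $\varepsilon>0$ there is a constant $a$ with $|f|\le\varepsilon+aR_\lambda1$. Thus $\limsup_m|L_\lambda^mf|\le\varepsilon$. ∎

The second lemma replaces the estimate $\|L_\lambda\|<1$, which may fail when $S$ is not compact.

**Lemma 5.2.** *Suppose that $L_\lambda$ maps $C_0(S)$ into itself. For $0\le w\in C_0(S)$, put $w_m=\min_{0\le j\le m}L_\lambda^jw$. Then $\|w_m\|\to0$. Moreover, if $g\ge0$ and $R^K_\lambda g\le w$, then*

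$$0\le R^K_\lambda g-\sum_{j<m}L_\lambda^jR_\lambda g\le w_m .$$

*Proof.* The functions $w_m$ belong to $C_0(S)$ and decrease to zero by Lemma 5.1(d). By Dini's theorem on $S_\partial$, the convergence is uniform. Let $u=R^K_\lambda g$. The difference to be estimated equals $L_\lambda^mu$. Since $L_\lambda u\le u$, we have $L_\lambda^mu\le L_\lambda^ju\le L_\lambda^jw$ for all $j\le m$. ∎

### 5.3. When $R^K_\lambda$, $\lambda>0$, is a Feller resolvent

We come to the main theorem.

**Theorem 5.3.** *Let $A$ be a Feller generator in $C_0(S)$ and let $K$ be a kernel. The family (5.1) is a Feller resolvent if and only if the following two conditions hold for some $\lambda>0$.*

(C) *$L_\lambda f$ is continuous for each $f\in C_0(S)$.*

(V) *There are strictly positive $g,w\in C_0(S)$ such that $R_\lambda g+L_\lambda w\le w$.*

*In that case both conditions hold for all $\lambda$, and the series for $R^K_\lambda f$ converges uniformly for each $f\in C_0(S)$. The generator $A^K$ is given by*

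$$D(A^K)=\{f\in C_0(S):f-L_\lambda f\in D(A)\},\qquad(\lambda-A^K)f=(\lambda-A)(f-L_\lambda f).$$

*The resolvent is honest if and only if $L_\lambda1=\mathcal L_\lambda$ and $L_\lambda^m1\to0$ pointwise.*

*Proof.* **Step 1. Sufficiency.** Assume (C) and (V). If $f$ is continuous with compact support, then $|f|\le aw$ for some constant $a$, and so $|L_\lambda f|\le aw$. Together with (C) and density, this shows that $L_\lambda$ maps $C_0(S)$ into itself.

Iterating (V), we get $R^K_\lambda g\le w$. By Lemma 5.2, the series for $R^K_\lambda g$ converges uniformly. The same then holds for every continuous $f$ with compact support, because $|f|\le ag$ for some $a$. The partial sums in (5.1) have norm at most $\lambda^{-1}$, so it holds for all $f\in C_0(S)$. Hence $R^K_\lambda$ leaves $C_0(S)$ invariant.

By the Hilbert equation and $\|R_\lambda^K\|\le\lambda^{-1}$, formula (5.3) holds in operator norm for $0<\mu<2\lambda$. So $R^K_\mu$ leaves $C_0(S)$ invariant for these $\mu$ and, by repetition, for all $\mu>0$. Lemma 5.1(a)–(c) now shows that we have a Feller resolvent.

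**Step 2. Necessity.** Suppose (5.1) is a Feller resolvent, and let $\lambda>0$ be arbitrary. Since $L_\lambda R^K_\lambda=R^K_\lambda-R_\lambda$ and $R^K_\lambda$ has dense range in $C_0(S)$, condition (C) holds. Condition (V) holds for any strictly positive $g\in C_0(S)$ and $w=R^K_\lambda g$.

**Step 3. The generator and honesty.** If $f=R^K_\lambda h$ with $h\in C_0(S)$, then $f-L_\lambda f=R_\lambda h$. Conversely, if $f,h\in C_0(S)$ satisfy the latter equation, then

$$f=\sum_{j<m}L_\lambda^jR_\lambda h+L_\lambda^mf$$

for all $m$, and $f=R^K_\lambda h$ by Lemma 5.1(d). This describes $A^K$. The criterion for honesty follows from (5.2). ∎

### 5.4. There are no other Feller semigroups above a given one

**Theorem 5.4.** *Let $\widetilde R_\lambda$ be a Feller resolvent in $C_0(S)$ that dominates $R_\lambda$. Then $\widetilde R_\lambda=R^K_\lambda$ for a kernel $K$, which is unique outside a negligible set.*

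*Thus $K\mapsto(e^{tA^K})_{t\ge0}$ is a bijection from the kernels satisfying (C) and (V), taken modulo negligible sets, onto the Feller semigroups that dominate $(e^{tA})_{t\ge0}$.*

*Proof.* Let $\widetilde A$ be the generator corresponding to $\widetilde R_\lambda$. Consider the positive operators

$$L_\lambda^{(\nu)}=\nu^2R_\lambda(\widetilde R_\nu-R_\nu),\qquad\lambda,\nu>0 .$$

For fixed $\nu$ they satisfy the equation in (4.1), by the Hilbert equation. For $\nu>\lambda$, (3.1) gives

$$L_\lambda^{(\nu)}1\le\nu R_\lambda\mathcal L_\nu=\frac{\nu}{\nu-\lambda}(\mathcal L_\lambda-\mathcal L_\nu)\le\frac{\nu}{\nu-\lambda}\mathcal L_\lambda .$$

If $f\in D(\widetilde A)$, then, as $\nu\to\infty$,

$$L_\lambda^{(\nu)}f=R_\lambda\,\nu(\nu\widetilde R_\nu-I)f-\nu(\nu R_\nu-I)R_\lambda f\longrightarrow R_\lambda\widetilde Af-AR_\lambda f=f-R_\lambda(\lambda-\widetilde A)f .$$

Since $D(\widetilde A)$ is dense and the norms stay bounded, $L_\lambda^{(\nu)}$ converges strongly to a positive operator $L_\lambda$ in $C_0(S)$. The equation in (4.1) passes to the limit. Also, $L_\lambda f\le\mathcal L_\lambda$ for all $f\in C_0(S)$ with $0\le f\le1$, whence $L_\lambda1\le\mathcal L_\lambda$. So $L_\lambda$ is a return law, and Theorem 4.2 gives $L_\lambda=H_\lambda K$.

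Taking $f=\widetilde R_\lambda h$ in the limit above, we obtain

$$\widetilde R_\lambda h=R_\lambda h+L_\lambda\widetilde R_\lambda h,\qquad h\in C_0(S). \tag{5.4}$$

Iteration and Lemma 5.1(d) yield $\widetilde R_\lambda h=R^K_\lambda h$.

Any kernel with $R^K_\lambda=\widetilde R_\lambda$ satisfies (5.4) with $L_\lambda=H_\lambda K$. This determines $H_\lambda K$ on a dense set, and uniqueness follows from Theorem 4.2. ∎

In particular, a Feller process on $S$ that dominates $X$ can neither continue $X$ after an explosion nor survive an accumulation of restarts. Continuations of these kinds exist, but they fall outside the class of Feller semigroups on $C_0(S)$.

### 5.5. Countably many compact spaces

Let $\mathcal N$ be finite or countable, and let $S$ be the disjoint union of non-empty compact metrizable spaces $S_i$, $i\in\mathcal N$. Given Feller generators $A_i$ in $C(S_i)$, let $A$ generate the direct sum of their semigroups in $C_0(S)$. Both $R_\lambda$ and $H_\lambda$ then act on each $S_i$ separately. By (3.1), condition (C) does not depend on $\lambda$.

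**Corollary 5.5.**

(a) *Condition (C) holds if, for each $i$, either $Kf$ is continuous on $S_i$ for all $f\in C_0(S)$, or the resolvent of $A_i$ is strong Feller.*

(b) *Under (C), $R^K_\lambda$ is a Feller resolvent if and only if $L_\lambda w\le w$ for some $\lambda>0$ and some strictly positive $w\in C_0(S)$.*

(c) *If $\mathcal N$ is finite, (C) alone is necessary and sufficient. Then $\|L_\lambda\|<1$ and $R^K_\lambda=(I-L_\lambda)^{-1}R_\lambda$. This resolvent is honest if and only if $K(y,S)=1$ outside a negligible set.*

*Proof.* (a) Apply Proposition 3.2 to each $S_i$.

(b) Necessity follows from (V). For sufficiency, take $\mu>\lambda$. Since $\tau>0$, at each point either $L_\mu w<L_\lambda w$ or both vanish. Hence $L_\mu w<w$ everywhere, and $\delta_i=\min_{S_i}(w-L_\mu w)>0$. Let $g=\mu\delta_i$ on $S_i$. Then $0<g\le\mu w$, so $g\in C_0(S)$, and $R_\mu g\le\delta_i$ on $S_i$. This gives (V) at $\mu$.

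(c) Take $w=1$ in (b). As $\mathcal L_\lambda$ is continuous and less than $1$, we have $\|L_\lambda\|<1$. Finally, $\mathcal L_\lambda-L_\lambda1=H_\lambda(1-K1)$. ∎

By Theorem 4.2, part (c) applies to the return law (4.2). The identity $R^K_\lambda=R_\lambda+L_\lambda R^K_\lambda$ then becomes (1.1), and we recover [10, Theorem 5.4].

**Corollary 5.6.** *Let $\widetilde R_\lambda$ be any Feller resolvent on the disjoint union $S$. There are Feller generators $A_i$ in $C(S_i)$ and a kernel $K$ with*

$$K(y,S_i)=0,\qquad y\in S_i,\ i\in\mathcal N, \tag{5.5}$$

*such that $\widetilde R_\lambda=R^K_\lambda$. The $A_i$ are unique, and $K$ is unique outside a negligible set.*

*Proof.* Let $Y$ and $\widetilde A$ be the process and the generator corresponding to $\widetilde R_\lambda$, and let $\sigma_i$ be the first exit time of $Y$ from $S_i$. Put

$$R_{\lambda,i}f(x)=\mathbb E_x\int_0^{\sigma_i}e^{-\lambda t}f(Y_t)\,dt,\qquad f\in C(S_i),\ x\in S_i .$$

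The set $S_i$ is at a positive distance from its complement in $S_\partial$. So, if Fact 2 is applied to $Y$, then for each $T$ and all large $n$ we have $Y^n_{\theta_n(t)}\in S_i$ exactly when $Y^\infty_t\in S_i$, for $t\le T$. Hence the exit times converge. Also, $Y^n_t\to Y^\infty_t$ at each continuity point of $Y^\infty$. It follows that $R_{\lambda,i}f$ is continuous. The Markov property gives the Hilbert equation, and $\sigma_i>0$ gives $\lambda R_{\lambda,i}f\to f$ pointwise. Thus $R_{\lambda,i}$ is a Feller resolvent.

The direct sum of these resolvents is dominated by $\widetilde R_\lambda$, so Theorem 5.4 provides a kernel $K$. By (5.4) and the strong Markov property,

$$L_\lambda u(x)=\mathbb E_x\big[e^{-\lambda\sigma_i}u(Y_{\sigma_i});\ \sigma_i<\infty\big],\qquad x\in S_i,$$

first for $u\in D(\widetilde A)$ and then for all $u\in C_0(S)$. The choice $u=1_{S_i}$ shows that (5.5) holds after $K$ is changed on a negligible set.

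For uniqueness, let $R'_{\lambda,i}$ and $L'_\lambda$ come from any such representation. Extend $f\in C(S_i)$ by zero, and put $u_m=(\lambda+m1_{S\setminus S_i}-\widetilde A)^{-1}f$. By the Feynman–Kac formula,

$$u_m(x)=\mathbb E_x\int_0^\infty\exp\Big(-\lambda t-m\int_0^t1_{S\setminus S_i}(Y_s)\,ds\Big)f(Y_t)\,dt .$$

So the $u_m$ are uniformly bounded and tend to zero on the open set $S\setminus S_i$. On $S_i$ we have $(\lambda-\widetilde A)u_m=f$. Therefore (5.4) and (5.5) give, pointwise on $S_i$,

$$u_m=R'_{\lambda,i}f+L'_\lambda(1_{S\setminus S_i}u_m)\longrightarrow R'_{\lambda,i}f .$$

Thus $\widetilde A$ determines the $A_i$, and by Theorem 5.4 it determines $K$. ∎

For one-point spaces $S_i$, this is the classical fact that a Markov chain with the Feller property is stable and minimal [22].

## 6. Examples

### 6.1. Example A: condition (C) cannot be omitted

Let $S=[0,1]$ and $A=-I$. Then $L_\lambda=(\lambda+1)^{-1}K$, and the concatenation is Feller exactly when $K$ preserves continuity. So continuity of $K$ is the weakest assumption that works for all Feller generators on $S$. The same argument applies to any compact $S$.

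### 6.2. Example B: a sequence of compartments

Let $\mathcal N=\{1,2,\dots\}$ and assume (C). Suppose that from $S_i$ the process restarts only in spaces $S_k$ with $k\ge i$. Corollary 5.5(b) applies with $w=1/i$ on $S_i$. Hence the concatenation is Feller, however short the lifetimes are. For one-point spaces with $A_i=-\gamma_i$, $\gamma_i\to\infty$ and $K(i,\cdot)=\delta_{i+1}$, we have $\|L_\lambda^m\|=1$ for all $m$ and $\lambda$. So the spectral radius of $L_\lambda$ may equal one.

Now reverse the direction, taking $K(i,\cdot)=\delta_{i-1}$ and $\gamma_i>0$ for $i\ge2$, and $K(1,\cdot)=0$. The inequality $L_\lambda w\le w$ reads

$$w(i)\ge\frac{\gamma_i}{\lambda+\gamma_i}\,w(i-1),\qquad i\ge2 .$$

It has a strictly positive solution tending to zero if and only if $\sum_{i\ge2}\gamma_i^{-1}=\infty$. Thus (V) does not follow from (C).

### 6.3. Example C: a continuum of gates

Let $S$ be the disjoint union of the closures of finitely many bounded Lipschitz domains, and let $\beta\ge0$ be bounded and measurable on their boundaries. By [21], the Laplacian with the Robin condition $\partial_\nu u+\beta u=0$ generates a Feller semigroup in $C(S)$. Moreover, for bounded measurable $g$, the weak solution $u=G_\lambda g$ of

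$$\Delta u=\lambda u,\qquad\partial_\nu u+\beta u=\beta g$$

is continuous on $S$. It is non-negative if $g$ is. Uniqueness of weak solutions gives $G_\lambda1=\mathcal L_\lambda$ and $(\lambda-\mu)R_\lambda G_\mu=G_\mu-G_\lambda$.

So $G_\lambda\mathfrak p$ is a return law for every kernel $\mathfrak p$ from the boundaries to $S$. By Theorems 4.2 and 5.3 and Corollary 5.5(c), the Laplacian with the weakly understood transmission condition

$$\partial_\nu f(y)=\beta(y)\Big(\int_Sf(z)\,\mathfrak p(y,dz)-f(y)\Big)$$

is a Feller generator. Conditions of this type are studied by other methods in [1, 11]. Here $\mathfrak p$ is merely measurable, and $G_\lambda\mathfrak p$ in general has infinite rank, so it is not of the form (4.2).

## 7. An averaging principle

### 7.1. Set-up

Let $S$ be as in Section 5.5, and let $T_n^{\rm co}$, $n\ge1$, be any sequence of Feller semigroups in $C_0(S)$, with resolvents $R^{\rm co}_{\lambda,n}$. By Corollary 5.6, $T_n^{\rm co}$ is a concatenation of processes with generators $A_{n,i}$, by a kernel satisfying (5.5). We write $T_n$ and $R_{\lambda,n}$ for the semigroup and the resolvent of their disjoint union, and $L_{\lambda,n}$ for the return law. Thus

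$$L_{\lambda,n}1_{S_i}=0\quad\text{on }S_i . \tag{7.1}$$

Let $C^\flat\subset C_0(S)$ consist of the functions that are constant on each $S_i$. We identify it with $C_0(\mathcal N)$. Given probability measures $\pi_i$ on $S_i$, define a projection onto $C^\flat$ by

$$Pf=\sum_i\Big(\int f\,d\pi_i\Big)1_{S_i}.$$

Let $Q=(q_{i,k})$ be an intensity matrix: $q_{i,k}\ge0$ for $k\ne i$, and $\sum_{k\ne i}q_{i,k}\le\gamma_i:=-q_{i,i}<\infty$. Its minimal chain is the concatenation of one-point processes for which

$$T(t)f(i)=e^{-\gamma_it}f(i),\qquad R_\lambda f(i)=\frac{f(i)}{\lambda+\gamma_i},\qquad L_\lambda f(i)=\sum_{k\ne i}\frac{q_{i,k}f(k)}{\lambda+\gamma_i}.$$

We denote its resolvent (5.1) by $R^Q_\lambda$. If this is a Feller resolvent, $e^{tQ}$ denotes the corresponding semigroup in $C^\flat$.

### 7.2. The theorem

The limit is strongly continuous only on $C^\flat$, so Fact 4 does not suffice. In [10] the gap is filled by Kurtz's singular perturbation theorem. We use domination instead, which works in both directions.

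**Lemma 7.1.** *Suppose that the minimal chain is Feller, and that $T_n(t)h\to T(t)h$ and $T_n^{\rm co}(t)h\to e^{tQ}h$ for all $h\in C^\flat$ and $t>0$. Let $f\in C_0(S)$. Then $T_n(t)f\to0$ for all $t>0$ if and only if $T_n^{\rm co}(t)f\to0$ for all $t>0$. In that case the convergence is uniform on $[t_0,\infty)$ for each $t_0>0$.*

*Proof.* Choose $h\in C^\flat$ with $|f|\le h$. The operators $T_n^{\rm co}(\delta)-T_n(\delta)$ are positive, so

$$\limsup_n\|T_n^{\rm co}(\delta)f-T_n(\delta)f\|\le\|e^{\delta Q}h-T(\delta)h\|=:\eta(\delta),$$

and $\eta(\delta)\to0$ as $\delta\to0$. Suppose $T_n(t)f\to0$ for all $t>0$. Then, for $0<\delta<t_0$,

$$\limsup_n\ \sup_{t\ge t_0}\|T_n^{\rm co}(t)f\|\le\limsup_n\|T_n^{\rm co}(\delta)f\|\le\eta(\delta).$$

Now let $\delta\to0$. The converse follows by exchanging the two semigroups. ∎

**Theorem 7.2.** *The following are equivalent.*

(I) *The minimal chain of $Q$ is Feller, and*

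$$\lim_{n\to\infty}T_n^{\rm co}(t)f=e^{tQ}Pf,\qquad t>0,\ f\in C_0(S).$$

(II) *For some, and then for all, $\lambda>0$:*

* (a) *$e^{tA_{n,i}}f\to e^{-\gamma_it}\int f\,d\pi_i$ uniformly on $S_i$, for all $i$, $t>0$ and $f\in C(S_i)$;*
* (b) *$L_{\lambda,n}1_{S_k}\to q_{i,k}/(\lambda+\gamma_i)$ uniformly on $S_i$, for all $i\ne k$;*
* (c) *for each $k$, the function $\sup_nR^{\rm co}_{\lambda,n}1_{S_k}$ vanishes at infinity.*

*The limit in (I) is then uniform for $t$ in compact subsets of $(0,\infty)$. For $f\in C^\flat$ it is uniform for bounded $t\ge0$.*

*Proof.* By density of functions with compact support, (a) is equivalent to

$$T_n(t)f\to T(t)Pf,\qquad t>0,\ f\in C_0(S). \tag{7.2}$$

In Steps 1–3 we assume (II) for one $\lambda$.

**Step 1. Convergence of return laws.** Fix $k$ and let $u_n=R^{\rm co}_{\lambda,n}1_{S_k}$. By (c), there is a $w\in C^\flat$ with $u_n\le w$ for all $n$. By (7.2), $R_{\lambda,n}1_{S_k}\to R_\lambda1_{S_k}$. All these functions are strictly positive on $S_k$, so there is an $a>0$ with $u_n\ge a1_{S_k}$ for all $n$. Hence

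$$L_{\lambda,n}1_{S_k}\le a^{-1}L_{\lambda,n}u_n\le a^{-1}w .$$

Together with (b) and (7.1), this shows that $L_\lambda1_{S_k}\in C^\flat$ and that $L_{\lambda,n}1_{S_k}\to L_\lambda1_{S_k}$ in norm. Here $k$ is arbitrary and all the operators are contractions. So $L_\lambda$ leaves $C^\flat$ invariant, and

$$L_{\lambda,n}^jf\to L_\lambda^jf,\qquad f\in C^\flat,\ j\ge0 . \tag{7.3}$$

**Step 2. Convergence of resolvents.** By (7.3), each term of the series for $u_n$ converges to the corresponding term for $u=R^Q_\lambda1_{S_k}$. In particular $u\le w$. As $k$ is arbitrary, $R^Q_\lambda$ leaves $C^\flat$ invariant. The chain therefore satisfies (V), with any strictly positive $g\in C^\flat$ and the function $R^Q_\lambda g$. By Theorem 5.3 it is Feller.

By Lemma 5.2, the $m$th remainder of the series for $u_n$ is at most $\min_{j\le m}L_{\lambda,n}^jw$. By (7.3) this bound converges in norm to $w_m=\min_{j\le m}L_\lambda^jw$, which also bounds the $m$th remainder for $u$. Hence $\limsup_n\|u_n-u\|\le2\|w_m\|$, and $\|w_m\|\to0$. It follows that $R^{\rm co}_{\lambda,n}f\to R^Q_\lambda f$ for all $f\in C^\flat$.

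**Step 3. Convergence of semigroups.** Fact 4 now gives the assertion for $f\in C^\flat$. If $Pf=0$, the assertion follows from (7.2) and Lemma 7.1. This proves (I), with the stated uniformity.

**Step 4. Necessity.** Assume (I) and let $\lambda>0$ be arbitrary. For $f\in C^\flat$, $R^{\rm co}_{\lambda,n}f$ converges in $C_0(S)$ to $u=R^Q_\lambda f$. This gives (c).

We have $f(i)=(\lambda+\gamma_i)u(i)-\sum_{k\ne i}q_{i,k}u(k)$. So the identity $R^{\rm co}_{\lambda,n}=R_{\lambda,n}+L_{\lambda,n}R^{\rm co}_{\lambda,n}$ shows that, uniformly on $S_i$,

$$\Big[(\lambda+\gamma_i)u(i)-\sum_{k\ne i}q_{i,k}u(k)\Big]R_{\lambda,n}1_{S_i}+L_{\lambda,n}u\longrightarrow u(i). \tag{7.4}$$

For fixed $i$, both sides are bounded linear functions of $u$, uniformly in $n$. Since $R^Q_\lambda$ has dense range, (7.4) holds for all $u\in C^\flat$.

Taking $u=1_{S_i}$ and using (7.1), we obtain $R_{\lambda,n}1_{S_i}\to R_\lambda1_{S_i}$. Taking $u=1_{S_k}$ then gives (b). By Fact 4, (7.2) holds for $f\in C^\flat$. By (I) and Lemma 7.1, it holds also when $Pf=0$. This proves (a). ∎

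If $\mathcal N$ is finite, (c) is void. Asymptotically splittable processes satisfy (a) and (b), as shown in [10, §§9.1 and 9.3], so [10, Theorem 9.2] is a special case.

For infinite $\mathcal N$, (c) cannot be omitted. Take one-point spaces and $Q=0$, and let the only transition of the $n$th chain lead from $n+1$ to $1$, with intensity $1$. Then (a) and (b) hold but (c) fails.

### 7.3. Fast diffusions on infinite graphs

Let each $S_i$ be a copy of $[0,1]$, and let $c_{i,0},c_{i,1}>0$ be permeability coefficients. Define $A_{n,i}f=\frac n2f''$ on the $C^2$ functions annihilated by

$$B_{i,0}f=-nf'(0)+c_{i,0}f(0),\qquad B_{i,1}f=nf'(1)+c_{i,1}f(1).$$

By [10, §6.2], $A_{n,i}$ is a Feller generator with two exit laws $\ell^{i,j}_{\lambda,n}$, $j=0,1$. They are determined by $\frac n2\ell''=\lambda\ell$ and $B_{i,k}\ell=c_{i,j}\delta_{j,k}$.

Let $\mathfrak p_{i,j}$ be sub-probability measures carried by the endpoints of the edges other than $S_i$. Concatenation by means of these measures corresponds to the transmission conditions $B_{i,j}f=c_{i,j}\int f\,d\mathfrak p_{i,j}$.

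**Corollary 7.3.** *Suppose there are a strictly positive $v\in C^\flat$ and a constant $b$ such that*

$$c_{i,j}\Big(\int v\,d\mathfrak p_{i,j}-v(i)\Big)\le b\,v(i),\qquad i\in\mathcal N,\ j=0,1 . \tag{7.5}$$

*Then all the concatenations are Feller, and (I) holds with $\pi_i$ equal to Lebesgue measure and*

$$\gamma_i=\tfrac12(c_{i,0}+c_{i,1}),\qquad q_{i,k}=\tfrac12\sum_{j=0,1}c_{i,j}\,\mathfrak p_{i,j}(S_k),\quad k\ne i .$$

*Proof.* Define $L_{\lambda,n}$ by (4.2). Choose $\kappa>0$ with $\kappa\tanh(\kappa/2)\ge b$, put $\lambda=1+\kappa^2/2$, and let

$$w_n(x)=v(i)\,\frac{\cosh\big(\kappa(x-\frac12)/\sqrt n\big)}{\cosh\big(\kappa/(2\sqrt n)\big)},\qquad x\in S_i .$$

Then $\lambda w_n-\frac n2w_n''=w_n$ and $v/\cosh(\kappa/2)\le w_n\le v$, and $w_n=v$ at all endpoints. Since $s^{-1}\tanh s$ decreases, (7.5) gives

$$B_{i,j}w_n=\Big(\kappa\sqrt n\tanh\frac{\kappa}{2\sqrt n}+c_{i,j}\Big)v(i)\ge(b+c_{i,j})v(i)\ge c_{i,j}\int w_n\,d\mathfrak p_{i,j}.$$

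Therefore, on $S_i$,

$$w_n=R_{\lambda,n}w_n+\sum_{j=0,1}c_{i,j}^{-1}(B_{i,j}w_n)\,\ell^{i,j}_{\lambda,n}\ge R_{\lambda,n}w_n+L_{\lambda,n}w_n .$$

As in Step 1 of the proof of Theorem 5.3, it follows that $L_{\lambda,n}$ maps $C_0(S)$ into itself. By the equation in (4.1) this extends to all $\lambda$, so we have a return law. By Theorems 4.2 and 5.3 the concatenation is Feller, and $R^{\rm co}_{\lambda,n}w_n\le w_n$. Consequently

$$R^{\rm co}_{\lambda,n}1_{S_k}\le\frac{\cosh(\kappa/2)}{v(k)}\,v ,$$

which gives (c).

Conditions (a) and (b) concern one edge at a time. Condition (a) and the relation $\ell^{i,j}_{\lambda,n}\to c_{i,j}/(2\lambda+2\gamma_i)$, which implies (b), are proved in [10, Example 5 and §9.3], with $\varepsilon=1/n$. ∎

For a concrete case, take a connected, locally finite graph in which particles filter only to adjacent edges. Let $\rho(i)$ be the distance, in the line graph, from the $i$th edge to a fixed edge. With $v(i)=(2+\rho(i))^{-1}$, condition (7.5) holds as soon as

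$$c_{i,j}\le b\,(1+\rho(i)).$$

No bound on the degrees of the vertices is needed. No bound on $c_{i,j}$ is needed at the gates that do not lead closer to the fixed edge.

The exponent $1$ in this growth condition is the best possible. On a half-line of edges, let the left gate of the $i$th edge lead to edge $i-1$ with $c_{i,0}=i^{1+\varepsilon}$, and let its right gate lead to edge $i+1$ with $c_{i,1}=1$. For the limit chain, a positive solution of $L_\lambda w\le w$ satisfies

$$w(i)\ge\frac{i^{1+\varepsilon}}{2\lambda+1+i^{1+\varepsilon}}\,w(i-1),\qquad i\ge2,$$

and so does not tend to zero. By Corollary 5.5(b) the chain is not Feller, and (I) fails.
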